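# Which kinetic Thomas-Fermi solutions of the Gross-Pitaevskii equation are stable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superposition of plane waves of equal wavelength solves the Gross-Pitaevskii equation in a potential that cancels its collisional energy. We determine exactly which of these kinetic Thomas-Fermi (KTF) solutions are stabilized by strong repulsion, for any finite set of beams, periodic or quasi-periodic, in any dimension. Energetic stability sets in at a finite coupling unless the field has a real sign-changing factor or a limit of its translates is odd under a mirror reflection. In these two cases it fails at every coupling. Above the threshold we prove nonlinear stability of the infinite two- or three-dimensional system for all times. The triangular lattice and the fivefold quasi-periodic lattice can always be stabilized, whereas certain eightfold lattices with only isolated vortices cannot. We also correct a reported one-dimensional threshold and show that KTF-solutions need not mark the onset of loops in the band structure.

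## I. Introduction

The mean field of a dilute Bose-Einstein condensate obeys the Gross-Pitaevskii (GP) equation

$$i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2}{2m}\Delta+V+g|\Psi|^2-\mu\Big]\Psi. \tag{1}$$

If $\psi$ solves the Helmholtz equation and $V=-g|\psi|^2$, then $\psi$ is stationary, with $\mu$ equal to the recoil energy $E_{\rm rec}$. Ölschläger, Wirth, Morais Smith and Hemmerich [1] named such states KTF-solutions and observed that every monochromatic light field of constant polarization supplies one. The cancellation of potential and collisional energies goes back to Bronski, Carr, Deconinck and Kutz [2]. It was extended to higher dimensions in Refs. [3,4], and it yields the vortex-antivortex lattice of Refs. [4,5].

These are excited states, so their stability has to be established. In Ref. [1] the second variation of the energy was diagonalized, for two lattices, in a small space of cell-periodic perturbations. Such a calculation can reveal an instability but cannot exclude one. Bradley, Bernard and Carr [4] found numerically that two-dimensional solutions, unlike one-dimensional ones, are stable in deep lattices. Rigorous results include the linear stability of nodeless solutions of constant phase [2,3] and a one-dimensional criterion for modulational instability [6]. In bounded superconductors, André, Bauman and Phillips [7] showed that finitely many zeros of the preferred density can pin vortices.

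In this article we give a necessary and sufficient stability condition for all finite beam configurations, against arbitrary perturbations of the infinite system. The vortices may be degenerate or arbitrarily close to each other. Sec. II states the results and Sec. III proves them. In Sec. IV we apply them to the lattices of Ref. [1] and to quasi-periodic lattices. Sec. V concerns the band structure.

## II. KTF-solutions for arbitrary beam geometries

We measure lengths in inverse wave numbers, energies in $E_{\rm rec}$, and densities in units of the mean density $\bar\rho$. For a finite set $\mathcal K$ of unit vectors in $\mathbb R^d$ let

$$\psi(x)=\sum_{k\in\mathcal K}a_ke^{ik\cdot x},\qquad a_k\ne0,\quad\sum_k|a_k|^2=1,\quad\rho=|\psi|^2.$$

Light of constant polarization corresponds to coplanar $\mathcal K$, but we do not need this restriction. With $L=-\Delta-1$ and the coupling $z=g\bar\rho/E_{\rm rec}$, which is also the mean well depth, Eq. (1) reads

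$$i\partial_t\Psi=L\Psi+z(|\Psi|^2-\rho)\Psi. \tag{2}$$

For $\Psi=\psi+\chi$, the excess grand canonical potential and its quadratic part are

$$K=\int\Big[|\nabla\chi|^2-|\chi|^2+\frac z2(|\Psi|^2-\rho)^2\Big],\qquad Q_z(\chi)=\int\Big[|\nabla\chi|^2-|\chi|^2+\frac z2n(\chi)^2\Big].$$

Here and below

$$n(\chi)=2\,\mathrm{Re}(\psi^*\chi),\qquad\mathbf j(\chi)=\mathrm{Im}(\psi^*\nabla\chi+\chi^*\nabla\psi)$$

are the linearized density and current.

We call $\psi$ *stable* if $Q_z\ge0$ on $H^1(\mathbb R^d)$. Since $Q_z$ increases with $z$, the stable couplings form a half-line $[z_c,\infty)$, with $z_c=\infty$ if there are none. Testing with a constant $e^{i\alpha}$, cut off on a large scale, and optimizing $\alpha$ gives

$$z_c\ge\big(1-|\langle\psi^2\rangle|\big)^{-1}, \tag{3}$$

where the brackets denote the spatial mean.

Let $\Gamma$ be the additive group generated by $\mathcal K$, and let $\mathbb T$ be its torus of characters $\tau:\Gamma\to U(1)$. The *hull* $\mathcal H$ consists of the fields $\psi_\tau=\sum a_k\tau(k)e^{ik\cdot x}$. It is compact, and by Kronecker's theorem each member is a uniform limit of translates of any other. For periodic $\psi$ it contains only the translates. A *wall* of a field is a piece of analytic hypersurface on which the field vanishes.

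There are two ways of producing walls in the hull.

**(F)** $\psi=PY$, where $P$ and $Y$ are finite sums of plane waves of arbitrary wavelengths, and $P$ is real and takes both signs.

**(M)** Some $\psi_\tau$ is odd under the reflection $\sigma$ in a hyperplane through the origin.

Condition (M) means that $\sigma\mathcal K=\mathcal K$ and $\tau(k-\sigma k)=-a_{\sigma k}/a_k$ for all $k\in\mathcal K$. Characters extend from subgroups. Hence such a $\tau$ exists exactly when $|a_{\sigma k}|=|a_k|$ for all $k$ and

$$\prod_k(-a_{\sigma k}/a_k)^{m_k}=1\quad\text{for all integers }m_k\text{ with }\sum_km_k(k-\sigma k)=0.$$

Both (F) and (M) are thus algebraic conditions on the beams.

**Theorem 1.** *The following are equivalent.*

*(a) $z_c<\infty$.*

*(b) For every $\varphi\in\mathcal H$ the set $\{\varphi\neq0\}$ is connected.*

*(c) Neither (F) nor (M) holds.*

*(d) No member of $\mathcal H$ has a wall.*

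Slow variations of the phase cost almost no energy, so the distance from $\psi$ must be measured up to a local phase. For $l\in\mathbb Z^d$ let $b_l\subset U_l\subset B_l$ be the cubes centred at $l$ with sides $1/2$, $1$ and $4$, and put

$$D_l(\Psi)=\min_\alpha\|\Psi-e^{i\alpha}\psi\|_{H^1(B_l)}.$$

**Theorem 2.** *Let $d=2$ or $3$ and $z>z_c$. There are $c,\delta>0$ such that every $\Psi\in\psi+H^1(\mathbb R^d)$ with $\sup_lD_l<\delta$ satisfies*

$$K\ge c\sum_lD_l^2. \tag{4}$$

*If $\|\Psi(0)-\psi\|_{H^1}$ is sufficiently small, the solution of Eq. (2) obeys*

$$\sum_lD_l(\Psi(t))^2\le C\,\|\Psi(0)-\psi\|_{H^1}^2\qquad\text{for all }t\in\mathbb R.$$

Inequality (4) requires only local closeness. The perturbed region may be arbitrarily large.

## III. Stability analysis

We prove (b)⇒(c)⇒(d), (a)⇒(b) and (d)⇒(a), and then Theorem 2. The symbol $\|\cdot\|$ denotes the $L^2$ norm. Constants $c,C>0$ may depend on $\psi$ and $z$, but not on position or on the length $R$ used below.

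### A. Origin of walls

In case (F) the sign of $P$ disconnects $\{\psi\ne0\}$. In case (M) some $\psi_\tau$ vanishes on a hyperplane. This proves (b)⇒(c).

For (c)⇒(d), suppose that $\varphi\in\mathcal H$ has a connected wall $\Sigma$. We use the fact that an analytic solution of $L\varphi=0$ with zero Cauchy data on $\Sigma$ vanishes identically. If $\Sigma$ is flat, translate it so that its hyperplane contains the origin. Then $\varphi+\varphi\circ\sigma$ has zero Cauchy data, and (M) holds.

Otherwise, shrink $\Sigma$ to a coordinate patch on which $\nabla\varphi\ne0$. By analyticity it still lies in no hyperplane. We use Theorem 3 of Ax [8]: if analytic functions $y_1,\dots,y_p$ on a connected patch are linearly independent over $\mathbb Q$ modulo constants, then

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_p,e^{y_1},\dots,e^{y_p})\ge p+\operatorname{rank}(\partial y).$$

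(A similar use of this theorem occurs in Ref. [9]. For curved nodal hypersurfaces on the torus see Ref. [10].)

Take $y_\nu=i\omega_\nu\cdot x|_\Sigma$, where $\omega_1,\dots,\omega_p$ is a basis of $\Gamma$. The independence hypothesis holds because $\Sigma$ is not flat. If $\Gamma$ spans a space of dimension $d'$, the rank is at least $d'-1$, and $\mathbb C(y)$ has transcendence degree at most $d'$. The exponentials alone therefore have transcendence degree at least $p-1$.

Finite sums of plane waves with wave vectors in $\Gamma$ form the ring $\mathbb C[\Gamma]$ of Laurent polynomials in $p$ variables. Those vanishing on $\Sigma$ form a prime ideal, which contains $\varphi$. By the last paragraph it has height one, so it is generated by one irreducible element $P_0$. The ideal is invariant under complex conjugation, and the units of the ring are monomials. Hence

$$P_0^*=e^{i(\omega\cdot x+\beta)}P_0,\qquad\omega\in\Gamma,\ \beta\in\mathbb R.$$

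Consequently $P=e^{i(\omega\cdot x+\beta)/2}P_0$ is real, and $\varphi=PY$. On $\Sigma$ we have $Y\nabla P=\nabla\varphi\ne0$, so $P$ changes sign.

Finally, choose translates of $\varphi$ converging to $\psi$, and pass to a subsequence along which the translates of $P$ and $Y$ converge uniformly. The supremum and infimum of $P$ are preserved, which gives (F). The argument also shows:

$$\text{a curved wall forces }\psi\text{ to have an irreducible factor in }\mathbb C[\Gamma]\text{ that is real up to a plane-wave factor.}\tag{5}$$

### B. Instability in the presence of several nodal domains

We prove (a)⇒(b). If $Q_z\ge0$, the same holds for every member of the hull, by translation and uniform convergence. It therefore suffices to exclude a splitting $\{\psi\ne0\}=\Omega_1\cup\Omega_2$ into disjoint nonempty open sets. We show that a relative phase between the two sets is too cheap to be compatible with the size of their interface.

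The functions $f_i=1_{\Omega_i}\psi$ are bounded and Lipschitz, and $Lf_1=-Lf_2\equiv h$ as distributions. For $R\ge1$ put

$$\eta=e^{-(|x_1|+\dots+|x_d|)/R},\qquad M_i=\|\eta f_i\|^2,\qquad M=\min_iM_i>0.$$

Testing $L\psi=0$ against $\eta^2f_i$, and using $n(i\eta f_i)=0$, gives

$$Q_z(i\eta f_i)=Q_0(\eta f_i)=\int|f_i|^2|\nabla\eta|^2=d\,M_i/R^2.$$

In particular, $\|\eta\nabla f_i\|^2\le CM_i$.

The Cauchy-Schwarz inequality for the nonnegative form $Q_z$, which is bounded on $H^1$, now yields $\|L(\eta f_i)\|_{H^{-1}}^2\le CM_i/R^2$. The commutator

$$L(\eta f_i)-\eta Lf_i=-\nabla\cdot(f_i\nabla\eta)-\nabla\eta\cdot\nabla f_i$$

obeys the same bound. Thus $\|\eta h\|^2_{H^{-1}}\le CM/R^2$. Write $w(l)=\eta(l)^2$. The cubes $B_l$ have bounded overlap, and $\eta/\eta(l)$ and its inverse are uniformly Lipschitz on $B_l$. Hence

$$\sum_lw(l)\,\|h\|^2_{H^{-1}(B_l)}\le CM/R^2. \tag{6}$$

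For $0<\gamma<1/2$ define

$$G_i=\{l:|\Omega_i\cap U_l|\ge\gamma\},\qquad X=\{l:|\Omega_i\cap B_l|\ge\gamma\text{ for both }i\},$$

and let $w(G)=\sum_{l\in G}w(l)$. The zero set of $\psi$ has measure zero, so $G_1\cup G_2=\mathbb Z^d$. We derive three estimates.

*First*, for $l\notin G_i$ the Hölder and Sobolev inequalities give $\|f_i\|^2_{L^2(U_l)}\le C\gamma^s\|f_i\|^2_{H^1(U_l)}$ with some $s>0$. Summation gives $M_i\le C\gamma^sM_i+Cw(G_i)$. We fix $\gamma$ small, independently of $R$, and obtain

$$M_i\le Cw(G_i). \tag{7}$$

*Second*, $\|h\|_{H^{-1}(B_l)}\ge c$ for all $l\in X$. If not, translates of $f_1,f_2$ converge uniformly on $B_0$, along a subsequence, to solutions of $LF_i=0$ with $F_1F_2=0$ and $F_1+F_2=\varphi\in\mathcal H$. By analyticity one $F_i$ vanishes identically. Then $\{|\varphi|\le\varepsilon\}\cap B_0$ has measure at least $\gamma$ for every $\varepsilon>0$, which is impossible. Eq. (6) therefore gives

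$$w(X)\le CM/R^2. \tag{8}$$

*Third*, every nearest-neighbour path from $G_1$ to $G_2$ meets $X$. We apply the standard canonical-path argument. Join $l\in G_1$ to $l'\in G_2$ by changing the coordinates in order, and let $W=\sum_{m\in\mathbb Z}e^{-2|m|/R}\le CR$.

If a site $y$ lies on the $\nu$th leg, it fixes one of $l_\mu,l'_\mu$ for each $\mu\ne\nu$. Moreover, one of $|l_\nu|,|l_\nu'|$ is at least $|y_\nu|$. The total weight $w(l)w(l')$ of all such pairs is at most $4W^{d+1}w(y)$. Thus $w(G_1)w(G_2)\le4dW^{d+1}w(X)$. Since one $w(G_i)$ is at least $W^d/2$,

$$\min_iw(G_i)\le CR\,w(X). \tag{9}$$

Eqs. (7)–(9) give $M\le CM/R$, a contradiction for large $R$.

### C. Stability in the absence of walls

Assume (d). By the stratification of analytic sets [11], the zero set of each $\varphi\in\mathcal H$ is a locally finite union of manifolds of dimension at most $d-2$. It therefore has zero capacity [12] and does not disconnect any cube.

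The difficulty is that $Q_z$ has no gap, because of long-wavelength phase modes. We handle these by treating the phase gradient as an independent real vector field $\mathbf A$. Define

$$E(\mathbf A,r)=\int\big[\rho|\mathbf A|^2+2\mathbf A\cdot\mathbf j(r)+|\nabla r|^2-|r|^2\big],$$

$$\mathbf J=\rho\mathbf A+\mathbf j(r),\qquad N^2=\|\mathbf A\|^2+\|r\|_{H^1}^2.$$

For real $S\in H^1$, integration by parts with $L\psi=0$ gives

$$Q_0(r+iS\psi)=E(\nabla S,r). \tag{10}$$

Also $\mathbf j(r+iS\psi)=\rho\nabla S+\mathbf j(r)$ and $n(r+iS\psi)=n(r)$. Put $\kappa=1/\sup\rho$. The next three estimates hold uniformly over the hull.

**Step 1: perturbations at fixed density.** If $r\in H^1$ has compact support and $n(r)=0$, then

$$E(\mathbf A,r)\ge\kappa\|\mathbf J\|^2. \tag{11}$$

If the support avoids the zeros of $\psi$, then $r=iS\psi$ with $S$ real. In that case $E=\int\rho|\mathbf A+\nabla S|^2$ and $\mathbf J=\rho(\mathbf A+\nabla S)$, which proves Eq. (11).

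In general, first approximate $r$ in $H^1$ by the bounded functions $r\min(1,T/|r|)$, $T\to\infty$. Zero capacity provides cutoffs $0\le\theta_m\le1$, equal to one near the zeros in the support of $r$, with $\|\theta_m\|_{H^1}\to0$. Multiplying a bounded $r$ by $1-\theta_m$ approximates it in $H^1$. Both operations preserve $n=0$, so Eq. (11) follows by continuity. This step uses only that $\psi$ itself has no wall.

**Step 2: general perturbations.** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\mathbf A\in L^2$ and $r\in H^1$,

$$\kappa\|\mathbf J\|^2\le E+C_\varepsilon\|n\|^2+\varepsilon N^2. \tag{12}$$

Let $F=E-\kappa\|\mathbf J\|^2$ and $\mathbf u=\nabla r+i\psi\mathbf A$. The integrand of $F$ is the nonnegative form $|\mathbf u|^2-\kappa|\mathrm{Im}(\psi^*\mathbf u)|^2$, plus terms containing an undifferentiated factor $r$. By Rellich's theorem, $F$ is weakly lower semicontinuous on pairs supported in a fixed ball.

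Suppose Eq. (12) fails on such a ball. Then there are fields $\varphi_m\in\mathcal H$ and pairs with $N=1$ and $F+m\|n\|^2<-\varepsilon$. A subsequence of the fields converges in $C^1$ and the pairs converge weakly. The limit has $n=0$ and $F\le-\varepsilon$, contradicting Eq. (11). So Eq. (12) holds on all balls of a given radius, with one constant.

Now choose a partition $\sum\eta_l^2=1$ on the scale $R$, with $\sum|\nabla\eta_l|^2\le C/R^2$. Since $\sum\eta_l\nabla\eta_l=0$,

$$\sum_lF(\eta_l\mathbf A,\eta_lr)=F(\mathbf A,r)+O(R^{-2})\|r\|^2,$$

and likewise for $N^2$. Take $R$ large, apply the local estimate with $\varepsilon/2$, and sum. This proves Eq. (12).

**Step 3: density and current control the perturbation.** If $v\in H^1(B_l)$ and $\mathrm{Im}\int_{b_l}\psi^*v=0$, then, with all norms taken on $B_l$,

$$\|v\|^2\le\varepsilon\|v\|_{H^1}^2+C_\varepsilon\big(\|n(v)\|^2+\|\mathbf j(v)\|^2\big). \tag{13}$$

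Otherwise the same compactness argument gives $\varphi\in\mathcal H$ and a limit $v$ with $\|v\|=1$, $n(v)=0$ and $\mathbf j(v)=0$. Away from the zeros, $v=iS\varphi$ with $S$ real and $\nabla S=0$. The cube minus the zeros is connected, so $S$ is constant. The condition on $b_l$ forces $S=0$, a contradiction.

**Step 4: coercivity.** Let $\zeta_l$ be a smooth partition of unity by translates of one nonnegative function, with $\zeta_l=1$ on $b_l$ and support in $l+[-3/4,3/4]^d$. Call $(S,r)$ a *normalized pair* if

$$S=\sum_ls_l\zeta_l,\qquad\mathrm{Im}\int_{b_l}\psi^*r=0\ \text{ for all }l,$$

where the $s_l$ are real and only finitely many are nonzero. Compactness of the hull gives $\int_{b_l}\rho\ge c$. Every compactly supported $\chi\in H^1$ equals $r+iS\psi$ for a normalized pair: take $s_l=\mathrm{Im}\int_{b_l}\psi^*\chi\big/\int_{b_l}\rho$.

For a normalized pair set $\mathbf A=\nabla S$ and $v_l=r+i(S-s_l)\psi$. Then $n(v_l)=n(r)$ and $\mathbf j(v_l)=\mathbf J$. For $|l'-l|_\infty\le1$,

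$$\mathrm{Im}\int_{b_{l'}}\psi^*v_l=(s_{l'}-s_l)\int_{b_{l'}}\rho.$$

It follows that

$$\|\mathbf A\|_{L^2(U_l)}+\|r\|_{L^2(U_l)}\le C\|v_l\|_{L^2(B_l)}.$$

Since $S=s_l$ on $b_l$, Poincaré's inequality gives $\sum_l\|v_l\|^2_{H^1(B_l)}\le CN^2$. Summing Eq. (13) we obtain, for every $\varepsilon>0$,

$$\|\mathbf A\|^2+\|r\|^2\le\varepsilon N^2+C_\varepsilon\big(\|n\|^2+\|\mathbf J\|^2\big).$$

The definition of $E$ also gives $\frac12N^2\le E+C(\|\mathbf A\|^2+\|r\|^2)$. Fixing $\varepsilon$ small, we find

$$\tfrac14N^2\le E+C_1\big(\|n\|^2+\|\mathbf J\|^2\big).$$

Now insert Eq. (12) with $\varepsilon=\kappa/(8C_1)$. The result is $\frac18N^2\le(1+C_1/\kappa)E+C\|n\|^2$. By Eq. (10), this says that $Q_{z_1}(r+iS\psi)\ge cN^2$ for some finite $z_1$. By density $z_c\le z_1$, and Theorem 1 is proved.

For $z_c<z<z_1$, the form $Q_z$ is a convex combination of $Q_{z_c}\ge0$ and $Q_{z_1}$. Hence for *every* $z>z_c$ and all normalized pairs,

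$$Q_z(r+iS\psi)\ge c\,\big(\|\nabla S\|^2+\|r\|^2_{H^1}\big). \tag{14}$$

### D. Nonlinear stability

By density and Fatou's lemma, it suffices to prove Eq. (4) for compactly supported $\Psi-\psi$.

Let $\alpha_l=\arg\int_{b_l}\psi^*\Psi$. For $|l'-l|_\infty\le1$, the angle $\alpha_{l'}$ differs from the optimal phase in $D_l$ by $O(D_l)$ modulo $2\pi$. For small $\delta$, the increments of $\alpha_l$ therefore add to zero around each elementary square. We may choose real representatives $s_l$ with $|s_{l'}-s_l|\le CD_l$. The exterior of a large cube is connected for $d\ge2$, so we may take $s_l=0$ there.

Put $S=\sum s_l\zeta_l$ and write $\Psi=e^{iS}(\psi+r)$. Then $(S,r)$ is a normalized pair, and

$$\|\nabla S\|_{L^\infty(U_l)}+\|r\|_{H^1(U_l)}\le CD_l\le C\delta. \tag{15}$$

Comparing $\Psi$ with $e^{is_l}\psi$ on $B_l$ and using Poincaré's inequality gives $\sum D_l^2\le CN^2$, where $N^2=\|\nabla S\|^2+\|r\|_{H^1}^2$.

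Since $L\psi=0$, the first two terms of $K$ equal $\int[|\nabla\Psi|^2-|\Psi|^2-|\nabla\psi|^2+\rho]$. Insert $\Psi=e^{iS}(\psi+r)$ and use $\nabla\cdot\mathrm{Im}(\psi^*\nabla\psi)=0$. This yields the exact identity

$$K=Q_z(r+iS\psi)+\int\Big[2\nabla S\cdot\mathrm{Im}(r^*\nabla r)+(n+|r|^2)|\nabla S|^2+zn|r|^2+\frac z2|r|^4\Big],$$

with $n=n(r)$. The quartic terms are nonnegative. The cubic terms are bounded by $C\delta N^2$, by Eq. (15) and the embedding $H^1(U_l)\subset L^3(U_l)$. For small $\delta$, Eq. (14) now gives Eq. (4).

The field $\psi$ and its derivatives are bounded. The standard Strichartz argument [13] therefore provides local solutions of Eq. (2) with $\chi$ continuous in $H^1$ and $K$ conserved. They are global, because

$$\Big|\frac d{dt}\|\chi\|^2\Big|\le C\|\chi\|\,\big\||\Psi|^2-\rho\big\|\le C(|K|+\|\chi\|^2),\qquad\|\nabla\chi\|^2\le K+\|\chi\|^2.$$

For small initial data, $\sup_lD_l<\delta$ at $t=0$ and $K\le C\|\chi(0)\|^2_{H^1}<c\delta^2/4$. As long as $\sup_lD_l<\delta$, Eq. (4) improves this bound to $\delta/2$. Continuity in time completes the proof of Theorem 2.

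## IV. Examples of KTF-solutions in optical lattices

### A. 1D lattice and other real fields

A field that is real up to a constant phase satisfies (F), so it is never stable. This includes $\psi=i\sqrt2\sin x$, for which a threshold $z=1.22$ was reported in Ref. [1]. That threshold cannot be correct. The perturbation $\chi=1$, which lies in the trial space used there, has $n=0$ and $Q_z=-2\pi$ per period for every $z$.

Real fields are in fact *dynamically* unstable on $\mathbb R^d$ for every $z>0$ (compare the one-dimensional criterion of Ref. [6]). With $\psi$ real and $\chi=u+iv$, the linearized equations are

$$\dot u=Lv,\qquad\dot v=-(L+2z\rho)u.$$

For $\lambda>0$ consider the Birman-Schwinger operator $T_\lambda=\psi L(L^2+\lambda^2)^{-1}\psi$. It is self-adjoint, norm continuous in $\lambda$, and tends to zero as $\lambda\to\infty$. On broad normalized wave packets of momentum $q$ its expectation tends to

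$$\sum_k|a_k|^2\frac{\epsilon_k}{\epsilon_k^2+\lambda^2},\qquad\epsilon_k=|q+k|^2-1.$$

Take $k_0\in\mathcal K$ and $q=-(1+\sqrt{1-\lambda})k_0$. The $k_0$ term equals $-|a_{k_0}|^2/(2\lambda)$. The other terms stay bounded as $\lambda\to0$, since $|k-2k_0|>1$.

The bottom of the spectrum of $T_\lambda$ therefore equals $-1/(2z)$ for some $\lambda>0$. For normalized approximate eigenvectors $f_m$ set

$$(u_m,v_m)=-2z\,(L,\lambda)\,(L^2+\lambda^2)^{-1}\psi f_m.$$

Then $\psi u_m-f_m\to0$, so $u_m$ stays away from zero. Moreover $Lv_m=\lambda u_m$ and $\lambda v_m+(L+2z\rho)u_m\to0$. The growth rate $\lambda$ thus belongs to the spectrum.

### B. 2D square lattice and crossed standing waves

Consider $p\ge2$ standing waves with rationally independent wave vectors,

$$\psi=\sum_{\nu=1}^pc_\nu\cos(k_\nu\cdot x+\beta_\nu),\qquad c_\nu\in\mathbb C\setminus\{0\}.$$

The hull consists of all choices of the $\beta_\nu$. We claim that $z_c=\infty$ exactly in the following two cases:

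1. All ratios $c_\nu/c_\mu$ are real.
2. A reflection $\sigma$ permutes the vectors $\pm k_\nu$ and fixes none of them, and $c_\mu^2=c_\nu^2$ whenever $\sigma k_\nu=\pm k_\mu$.

Matching the standing waves term by term shows that case 2 is condition (M). It remains to show that a curved wall implies case 1. With $X_\nu=e^{i(k_\nu\cdot x+\beta_\nu)}$,

$$2X_1\psi=c_1X_1^2+HX_1+c_1,\qquad H=\sum_{\nu\ge2}c_\nu(X_\nu+X_\nu^{-1}).$$

If this is reducible, it equals $c_1(X_1-\xi)(X_1-\xi^{-1})$ with $\xi$ a monomial. That forces $p=2$ and $c_2=\pm c_1$. If it is irreducible, statement (5) and the symmetry $\mathcal K=-\mathcal K$ make $\psi$ real up to a constant phase. This proves the claim.

The square lattice $\psi_\theta=e^{i\theta/2}\sin x_1+e^{-i\theta/2}\sin x_2$ of Ref. [1] thus has a finite threshold if and only if $\theta\notin\pi\mathbb Z$. By Eq. (3), $z_c\ge1/(1-|\cos\theta|)$.

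### C. 2D triangular lattice and odd polygons

Let $d=2$, and suppose that the convex polygon with vertex set $\mathcal K$ has at least three sides, no two of them parallel. Then $z_c<\infty$ *for all amplitudes and phases*.

Indeed, in case (F) the polygon is the Minkowski sum of the Newton polygons of $P$ and $Y$. That of $P$ is centrally symmetric and is not a point, so the sum has two parallel sides. In case (M) no wave vector lies on the mirror axis, so the two extreme faces along this axis are parallel sides.

This covers the three-beam triangular lattice, whose stability was not examined in Ref. [1]. It also covers the quasi-periodic lattices formed by five, seven, or any larger odd number of equally spaced beams.

### D. 2D eightfold lattice

Four standing waves at angles $0,\pi/4,\pi/2,3\pi/4$ have rationally independent wave vectors. By Sec. IV B, $z_c=\infty$ exactly when the field is real up to a phase, or

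$$(c_1^2,c_3^2)=(c_2^2,c_4^2),\qquad\text{or}\qquad(c_1^2,c_2^2)=(c_4^2,c_3^2).$$

Thus $c\propto(1,i,1,i)$ can be stabilized, but $c\propto(1,1,i,i)$ cannot.

The second example shows that the hull is needed in Theorem 1. Its walls can only be lines of odd symmetry. Such a line imposes two independent conditions on the $\beta_\nu$ and has one free offset. For almost all $\beta_\nu$, the field therefore has only isolated zeros.

It is then stable at large $z$ against perturbations supported in any given disc. Otherwise, $L^2$-normalized perturbations with $Q_m<0$, $m\to\infty$, would have a nonzero limit $\chi$ with $n=0$ and $Q_0\le0$. Eq. (11) would give $\mathbf j=0$, and hence $\chi\in i\mathbb R\psi$, which is incompatible with compact support. The threshold is thus finite in every disc, but diverges with the radius.

### E. Generic amplitudes

For every $\mathcal K$ and in every dimension, $z_c<\infty$ for almost all amplitudes. Condition (M) requires two of the $|a_k|$ to coincide, which confines the amplitudes to a null set.

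In case (F), extend $\psi=PY$ to the character torus of the group generated by all the wave vectors involved. At a zero of the real function $P$, the differential of $PY$ has real rank at most one. For any $k_0\in\mathcal K$, the number $-a_{k_0}$ is then a critical value of the map

$$\mathbb T\to\mathbb C,\qquad\tau\mapsto\sum_{k\ne k_0}a_k\,\tau(k-k_0).$$

By the theorems of Sard and Fubini, this also happens only on a null set.

## V. Band structure near a stable KTF-solution

In one dimension the standing-wave solution sits at the cusp where a loop appears in the nonlinear Bloch band. It was conjectured in Ref. [1] that this is a generic property of KTF-solutions in two and three dimensions as well. It fails for every KTF Bloch wave with $z>z_c$.

Restrict $Q_z$ to one lattice cell and to perturbations with the quasi-momentum of $\psi$. Cutting these off on a large scale shows that the cell form is nonnegative at $z_c$. A null vector at $z>z_c$ must therefore have $n=0$ and $Q_0=0$. Step 1 of Sec. III C applies equally on the cell and gives $\mathbf j=0$, so the null vector lies in $i\mathbb R\psi$.

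The Hessian $\hat H$ of the cell energy has compact resolvent. It is thus positive and invertible on the real-orthogonal complement of $i\psi$. By phase invariance, critical points near $\psi$ on this complement solve the full stationary equation. The analytic implicit function theorem gives, in the fixed potential $-z\rho$, a locally unique family of Bloch waves up to phase. This family is analytic in the quasi-momentum and in $\mu$. At $\psi$,

$$\partial_\mu\int_{\rm cell}|\Psi|^2=2\langle\psi,\hat H^{-1}\psi\rangle>0,$$

so the mean density may replace $\mu$ as a parameter.

The band through $\psi$ is therefore locally single-valued and analytic in quasi-momentum and density. No cusp or loop emerges from this state. This applies at $z>z_c$ to the triangular lattice, to the square lattice with $\theta\notin\pi\mathbb Z$, and to almost all amplitudes in any periodic beam geometry.

## VI. Conclusions

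We have found a necessary and sufficient condition for a KTF-solution with finitely many beams to be stabilized by repulsion. The only obstruction is a nodal wall in the hull, and such a wall arises only from a real factor or a mirror symmetry. Vortex points and lines, however densely arranged, are no obstruction. In two and three dimensions, energetic stability above the threshold implies nonlinear stability of the infinite system.

Two questions remain open here. Our proof that $z_c$ is finite uses compactness and gives no numerical upper bound. Also, we have established dynamical instability only for real fields; for complex fields with walls the instability proved is energetic.
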